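\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\Ltil}{\widetilde{\Lambda}}
\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[The super Caldero--Chapoton formula]{A direct proof of the super Caldero--Chapoton formula for type $A$}
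\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c{C}anak\c{c}\i, Fedele, Garcia Elsener and Serhiyenko expressed the super lambda lengths of a polygon as sums over the submodules of modules tensored with the dual numbers. Their proof rests on the double dimer formula of Musiker, Ovenhouse and Zhang and on a lattice bijection. We derive their formula directly from the super Ptolemy relations. Each flip acts by a triangular $3\times 3$ matrix indexed by the three ideals of the dual numbers, and multiplying out these matrices gives the formula term by term.
\end{abstract}

\maketitle

\section{Introduction}

The Caldero--Chapoton map \cite{CC06} writes a cluster variable \cite{FZ02} as a sum over the submodules of a quiver representation. In type $A$, the cluster variables are the lambda lengths of the diagonals of a polygon, and the exchange relations are Ptolemy relations \cite{FT18}.

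Penner and Zeitlin \cite{PZ19} found a super version of the Ptolemy relation, in which every triangle carries an odd variable. For polygons, Musiker, Ovenhouse and Zhang computed the resulting super lambda lengths in three ways: by super $T$-paths \cite{MOZ21}, by double dimer covers of snake graphs \cite{MOZ22}, and by $\mathrm{OSp}(1|2)$ holonomies \cite{MOZ23}. \c{C}anak\c{c}\i, Fedele, Garcia Elsener and Serhiyenko then constructed the counterpart of the Caldero--Chapoton map. Their main result \cite[Theorem 6.6]{CFGS} is the following, in notation recalled in Sections~\ref{sec:polygon} and~\ref{sec:modules}.

\textbf{Theorem (Theorem~\ref{thm:main}).}
\textit{Let $T$ be a triangulation of an $(n+3)$-gon without internal triangles, $\La$ its Jacobian algebra and $\Ltil=\La\otimes_K K[\epsilon]/(\epsilon^2)$. The super lambda length of any arc $\gamma\notin T$ is}
\[
x_\gamma=X^{\ind_{\Ltil}(\Mtil_\gamma)}\sum_{\be\in\mathbb{Z}^n}\chi\bigl(\Gr_{\be}(\Mtil_\gamma)\bigr)\prod_{i=1}^n\sqrt{x_i}^{\,\langle S_i,\oplus_jS_j^{e_j}\rangle_{\Ltil}}\,\mu_{\be}.
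\]

The proof in \cite{CFGS} starts from the double dimer formula \cite[Theorem 6.2]{MOZ22}. It builds a lattice bijection between double dimer covers and submodules \cite[Section 5]{CFGS}, and then matches the weights using the classical comparison between the snake graph formula and the Caldero--Chapoton map \cite{BZ13,CS21}.

The proof given here uses none of these results, and no other expansion formula. We flip the arcs crossed by $\gamma$, from the last to the first, and keep track of one quantity for each of the three terms of the super Ptolemy relation. Each flip multiplies this triple by a triangular matrix. Its rows and columns correspond to the three ideals of $K[\epsilon]/(\epsilon^2)$, and its triangular shape expresses the containment of ideals along an arrow. The nonzero terms in the product of the matrices are therefore indexed by the submodules of $\Mtil_\gamma$. Apart from the definitions, we only need textbook facts about quiver representations.

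Several ingredients come from earlier work. Musiker, Ovenhouse and Zhang already argue by induction along a flip sequence adapted to the orientation, carrying an odd variable along with the even ones \cite{MOZ21,MOZ22}. Our Proposition~\ref{prop:matrix} is a variant of their matrix formula \cite[Theorem 4.3]{MOZ23}, and our odd coordinate is a rescaling of their normalised $\mu$-invariant. We prove the proposition from scratch, without the flat connection. Triangular matrices are used to enumerate higher dimer covers and $P$-partitions of fences in \cite{MOSZ23,BOSZ24}, and weighted $2\times2$ matrices give classical cluster expansions in \cite{KY22}. The contribution of this note is a normalisation of the flips in which the matrix entries are exactly the factors of the super Caldero--Chapoton formula, so that no intermediate combinatorial model is required.

Section~\ref{sec:polygon} fixes the conventions for the polygon. Section~\ref{sec:modules} defines and evaluates each factor on the right-hand side of the formula. Section~\ref{sec:flips} carries out the flips, and Section~\ref{sec:main} deduces the theorem and ends with an example.

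\section{Super lambda lengths in a polygon}\label{sec:polygon}

\subsection{The super Ptolemy relations}

We follow \cite{PZ19,MOZ21}. Let $T=\{\gamma_1,\dots,\gamma_n\}$ be a triangulation of a convex $(n+3)$-gon whose arcs are oriented. The arcs carry even variables $x_1,\dots,x_n$, and the triangles carry odd variables $\theta_1,\dots,\theta_{n+1}$, called \emph{$\mu$-invariants}. We write $x_{uv}$ for the super lambda length of $(u,v)$, which is $1$ for a boundary segment. We compute in the exterior algebra on the $\theta_k$ over the smooth functions of $(x_1,\dots,x_n)\in\mathbb{R}_{>0}^n$. There, an even element with positive $\theta$-free part has a unique square root of the same kind.

Consider a quadrilateral with vertices $u,y,v,z$ in anticlockwise order, whose diagonal is oriented from its \emph{tail} $u$ to its \emph{head} $v$. Let $\sigma$ and $\theta$ be the $\mu$-invariants of the triangles $uyv$ and $uvz$, which lie to the right and to the left of the diagonal. Put
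\[
A=\frac{x_{uz}\,x_{vy}}{x_{uv}},\qquad B=\frac{x_{uy}\,x_{vz}}{x_{uv}}.
\]
The \emph{flip} replaces the diagonal by the arc from $y$ to $z$, reverses the side $(v,z)$, and keeps all other orientations. The new length and the $\mu$-invariants $\theta'$ of $uyz$ and $\sigma'$ of $vyz$ are given by the \emph{super Ptolemy relations}
\begin{equation}\label{eq:ptolemy}
x_{yz}=A+\sqrt{AB}\,\sigma\theta+B,\qquad
\theta'=\frac{\sqrt A\,\sigma+\sqrt B\,\theta}{\sqrt{A+B}},\qquad
\sigma'=\frac{\sqrt B\,\sigma-\sqrt A\,\theta}{\sqrt{A+B}}.
\end{equation}
(In the labelling of \cite{MOZ21,CFGS}, we have $A=ac/e$ and $B=bd/e$.) The \emph{super lambda length} $x_\gamma$ is the value obtained from any sequence of flips that produces $\gamma$. It is well defined by \cite[Appendix A]{MOZ21}.

The difference $\sqrt{x_{yz}}-\sqrt{A+B}$ is a multiple of $\sigma\theta$, and $\sigma\theta\theta'=0$. Hence, as in \cite[Proposition 6.3]{MOZ21}, the new triangle containing the tail satisfies
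\begin{equation}\label{eq:odd}
\sqrt{x_{yz}}\;\theta'=\sqrt A\,\sigma+\sqrt B\,\theta .
\end{equation}

\subsection{The orientation and the quiver}

From now on $T$ has no internal triangles, so its triangles form a strip. Starting from a chosen end, number the triangles $\Delta_1,\dots,\Delta_{n+1}$ and the arcs so that $\gamma_k$ separates $\Delta_k$ from $\Delta_{k+1}$, and let $\theta_k$ be the $\mu$-invariant of $\Delta_k$. Name the vertices of $\Delta_k\cup\Delta_{k+1}$ anticlockwise as $s_k,r_k,t_k,l_k$, where $\gamma_k=(l_k,r_k)$ and $s_k\in\Delta_k$. The arcs not in $T$ are the arcs $(s_p,t_q)$ with $p\le q$, and $(s_p,t_q)$ crosses $\gamma_p,\dots,\gamma_q$.

As in \cite{MOZ21,CFGS}, we give $T$ the \emph{default orientation}, in which $\gamma_k$ points away from the centre of the fan containing $\Delta_k$. Explicitly, for $k\ge2$ the tail of $\gamma_k$ is the vertex it shares with $\gamma_{k-1}$, and $\gamma_1$ has the same tail as $\gamma_2$. Set
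\[
\eta_k=1\ \text{ if the tail of $\gamma_k$ is $l_k$},\qquad
\eta_k=-1\ \text{ if the tail of $\gamma_k$ is $r_k$}.
\]
Thus $\eta_1=\eta_2$. When $n=1$ either endpoint may serve as the centre, and we take $\eta_1=1$, the choice that matches the order on the $\theta_k$ in \cite{CFGS}.

The quiver $Q$ of $T$ has vertices $1,\dots,n$, and an arrow $i\to j$ when $\gamma_i$ turns clockwise into $\gamma_j$ across an angle of a triangle. For $2\le k\le n$ there are two configurations, shown in Figure~\ref{fig:step}:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\eta_k&(l_{k-1},\,r_{k-1},\,t_{k-1})&\text{boundary side of }\Delta_k&\text{arrow of }Q\\ \hline
1&(l_k,\,s_k,\,r_k)&(s_k,r_k)&k\to k-1\\
-1&(s_k,\,r_k,\,l_k)&(s_k,l_k)&k-1\to k
\end{array}
\end{equation}
For $1\le k\le n$, the arrows into and out of $k$ come from the two pairs of opposite sides of $\Delta_k\cup\Delta_{k+1}$, so that
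\begin{equation}\label{eq:alphabeta}
\alpha_k:=\prod_{i\to k}x_i=x_{s_kr_k}\,x_{l_kt_k},\qquad
\beta_k:=\prod_{k\to i}x_i=x_{s_kl_k}\,x_{r_kt_k}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\begin{scope}
\draw (-1.5,0)--node[below left]{$\gamma_{k-1}$}(0,-1.4)--node[below right]{$1$}(1.5,0);
\draw[dashed] (-1.5,0)--(0,1.4)--(1.5,0);
\draw[->,thick] (-1.5,0)--node[above=-2pt]{$\gamma_k$}(1.5,0);
\node[left] at (-1.5,0) {$l_k$};
\node[right] at (1.5,0) {$r_k$};
\node[below] at (0,-1.4) {$s_k$};
\node[above] at (0,1.4) {$t_q$};
\node at (0,-0.6) {$\theta_k$};
\node at (0,0.8) {$\varphi_k$};
\node at (0,-2.3) {$\eta_k=1$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\draw (-1.5,0)--node[below left]{$1$}(0,-1.4)--node[below right]{$\gamma_{k-1}$}(1.5,0);
\draw[dashed] (-1.5,0)--(0,1.4)--(1.5,0);
\draw[<-,thick] (-1.5,0)--node[above=-2pt]{$\gamma_k$}(1.5,0);
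\node[left] at (-1.5,0) {$l_k$};
\node[right] at (1.5,0) {$r_k$};
\node[below] at (0,-1.4) {$s_k$};
\node[above] at (0,1.4) {$t_q$};
\node at (0,-0.6) {$\theta_k$};
\node at (0,0.8) {$\varphi_k$};
\node at (0,-2.3) {$\eta_k=-1$};
\end{scope}
\end{tikzpicture}
\caption{The two configurations of $\Delta_k$. The dashed triangle is the one created by the flips of Section~\ref{sec:flips}.}
\label{fig:step}
\end{figure}

\section{Induced modules over the dual numbers}\label{sec:modules}

The definitions in this section are those of \cite{CFGS}. The lemmas unwind them, and overlap with \cite[Lemmas 4.1, 4.2, 6.3 and Propositions 4.6, 4.12]{CFGS}. We prove everything we use.

Let $K=\mathbb{C}$ and $D=K[\epsilon]/(\epsilon^2)$. As $T$ has no internal triangles, its Jacobian algebra is $\La=KQ$. Modules over $\Ltil=\La\otimes_KD$ are representations of $Q$ by $D$-modules, and the module \emph{induced} from a $\La$-module $M$ is $\Mtil=M\otimes_KD$. Let $M_{[a,b]}$ be the $\La$-module with $K$ at the vertices $a,\dots,b$, identity maps between them, and $0$ elsewhere.

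For the rest of the paper we fix an arc $\gamma=(s_p,t_q)\notin T$. Its module is $M_\gamma=M_{[p,q]}$.

\subsection{Submodules}

The variety of submodules $N\subseteq\Mtil_\gamma$ with dimension vector $\be=(e_1,\dots,e_n)$ is denoted by $\Gr_{\be}(\Mtil_\gamma)$, and $\chi$ is the Euler characteristic. We regard $N\epsilon\subseteq M_\gamma\otimes\epsilon$ as a submodule of $M_\gamma$. Its induced module lies in $N$, as the next proof shows, and one sets $F(N)=N/\widetilde{N\epsilon}$.

\begin{definition}
A vector $\be\in\{0,1,2\}^n$ is \emph{admissible} if it vanishes outside $[p,q]$ and $e_i\le e_j$ for every arrow $i\to j$ with $i,j\in[p,q]$. A \emph{run} of $\be$ is a maximal interval $[a,b]$ on which all entries equal $1$.
\end{definition}

\begin{lemma}\label{lem:sub}
The variety $\Gr_{\be}(\Mtil_\gamma)$ is a single point $N$ if $\be$ is admissible, and is empty otherwise. In the first case, $F(N)\cong\bigoplus M_{[a,b]}$, where the sum is over the runs of $\be$.
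\end{lemma}

\begin{proof}
The module $\Mtil_\gamma$ has $D$ at each vertex of $[p,q]$, with identity maps. A submodule is thus a choice of ideals $N_k\subseteq D$, for $k\in[p,q]$, with $N_i\subseteq N_j$ whenever $i\to j$. The only ideals are $0\subset\epsilon D\subset D$, of dimensions $0,1,2$, which gives the first claim. The submodule $\widetilde{N\epsilon}$ has $D$ where $e_k=2$ and $0$ elsewhere. So $F(N)$ has $\epsilon D\cong K$ where $e_k=1$ and $0$ elsewhere, with identity maps between neighbouring copies of $K$.
\end{proof}

\subsection{The even factor}

Let $S_k$ and $I_k$ be the simple and the indecomposable injective $\La$-modules at $k$. Since $D\cong\Hom_K(D,K)$, the indecomposable injective $\Ltil$-module at $k$ is $\widetilde{I}_k$. If $0\to L\to J^0\to J^1$ is a minimal injective presentation over $\Ltil$, the \emph{index} of $L$ is $\ind_{\Ltil}(L)=[J^1]-[J^0]$, where $[J]\in\mathbb{Z}^n$ lists the multiplicities of the $\widetilde{I}_k$ in $J$. We write $X^{\mathbf g}=\prod_ix_i^{g_i}$ and, with $\Hom$ and $\Ext$ taken over $\Ltil$,
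\[
\langle L,N\rangle_{\Ltil}=\dim\Hom(L,N)-\dim\Hom(N,L)-\dim\Ext^1(L,N)+\dim\Ext^1(N,L).
\]

\begin{lemma}\label{lem:even}
For every admissible $\be$,
\[
X^{\ind_{\Ltil}(\Mtil_\gamma)}\prod_{i=1}^n\sqrt{x_i}^{\,\langle S_i,\oplus_jS_j^{e_j}\rangle_{\Ltil}}
=\prod_{k=p}^q\frac{\alpha_k^{1-e_k/2}\,\beta_k^{e_k/2}}{x_k}.
\]
\end{lemma}

\begin{proof}
Tensoring the standard injective resolution of $M_\gamma$ (see \cite[Section 2.2]{Sch14}) with $D$ gives an injective resolution
\[
0\longrightarrow\Mtil_\gamma\longrightarrow\bigoplus_{k=p}^q\widetilde{I}_k\longrightarrow\bigoplus_{k=p}^q\ \bigoplus_{i\to k}\widetilde{I}_i\longrightarrow0 .
\]
It differs from the minimal one by a summand common to both terms, so $X^{\ind_{\Ltil}(\Mtil_\gamma)}=\prod_{k=p}^q\alpha_k/x_k$. The quiver of $\Ltil$ is $Q$ with a loop at each vertex, and $\dim\Ext^1(S_i,S_k)$ counts its arrows $i\to k$. The loops and the $\Hom$ terms cancel in the form, leaving $\langle S_i,S_k\rangle_{\Ltil}=\#\{k\to i\}-\#\{i\to k\}$. The product over $i$ therefore equals $\prod_k(\beta_k/\alpha_k)^{e_k/2}$.
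\end{proof}

\subsection{The odd factor}

In \cite[Section 4.1]{CFGS}, triangles are assigned to modules by means of the Auslander--Reiten quiver of the Frobenius cluster category. The vertices of this quiver are the arcs and boundary segments, and a sectional path in it fixes one endpoint and moves the other anticlockwise. An arc \emph{belongs} to a triangle $\Delta$ if it lies on one of the three sectional paths that join the sides of $\Delta$ cyclically. These paths sweep out the three angles of $\Delta$. So an arc not in $T$ belongs to $\Delta$ exactly when it leaves a corner of $\Delta$ through the interior of $\Delta$. Hence $(s_a,t_b)$, for $a\le b$, belongs to $\Delta_a$, to $\Delta_{b+1}$, and to no other triangle of $T$.

In particular, the arcs at $s_1$ are the arcs $(s_1,t_b)$, and their second triangles are the $\Delta_{b+1}$. Listing these along the sectional path at $s_1$ gives the order of \cite[Definition 4.7]{CFGS}, which reads as follows.

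\begin{definition}
Put $\theta_{b+1}>\theta_{c+1}$ if $t_b$ comes before $t_c$ going anticlockwise from $s_1$. Let $\theta_1$ be the largest element if the projective $\La$-module $P_1$ is simple, and the smallest otherwise. Let $\mu(M_{[a,b]})$ be the product of $\theta_a$ and $\theta_{b+1}$ with the larger one first, and extend $\mu$ multiplicatively to direct sums, with $\mu(0)=1$. Set $\mu_{\be}=\mu(F(N))$ if $\Gr_{\be}(\Mtil_\gamma)=\{N\}$, and $\mu_{\be}=0$ if this variety is empty.
\end{definition}

\begin{lemma}\label{lem:odd}
For all $a\le b$ we have $\mu(M_{[a,b]})=\eta_a\theta_a\theta_{b+1}$.
\end{lemma}

\begin{proof}
We must show that $\theta_a>\theta_{b+1}$ if and only if $\eta_a=1$. Suppose $a\ge2$. Going anticlockwise from $s_1$, we meet $r_a,t_b,l_a$ in this order. By \eqref{eq:table}, the vertex $t_{a-1}$ is $r_a$ if $\eta_a=1$ and $l_a$ if $\eta_a=-1$, as required. For $a=1$, the module $P_1$ is simple if and only if there is no arrow $1\to2$, that is, if and only if $\eta_1=1$.
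\end{proof}

\section{Flips as triangular matrices}\label{sec:flips}

Our matrices have rows and columns indexed by $0,1,2$. Put
\[
W_k=\frac1{x_k}\operatorname{diag}\bigl(\alpha_k,\ \sqrt{\alpha_k\beta_k},\ \beta_k\bigr)
\]
and, for $k\ge2$,
\[
U_k=\begin{pmatrix}1&0&0\\ \theta_k&1&0\\ 1&\theta_k&1\end{pmatrix}\ \text{ if }\eta_k=1,
\qquad
U_k=\begin{pmatrix}1&-\theta_k&1\\ 0&1&\theta_k\\ 0&0&1\end{pmatrix}\ \text{ if }\eta_k=-1 .
\]
Matrices are multiplied in the ordinary way, with the entries kept in order.

\begin{proposition}\label{prop:matrix}
The super lambda length of $\gamma=(s_p,t_q)$ is
\begin{equation}\label{eq:matrix}
x_\gamma=(1,\ \eta_p\theta_p,\ 1)\;W_p\,U_{p+1}W_{p+1}\cdots U_qW_q\;(1,\ \theta_{q+1},\ 1)^{\mathsf T}.
\end{equation}
\end{proposition}

\begin{proof}
Flip $\gamma_q,\gamma_{q-1},\dots,\gamma_p$ in this order. Just before it is flipped, $\gamma_k$ separates $\Delta_k$ from the triangle $l_kr_kt_q$. Indeed, this holds for $k=q$. Moreover, $\gamma_{k-1}$ joins $s_k$ to the tail of $\gamma_k$, so the flip of $\gamma_k$ creates $l_{k-1}r_{k-1}t_q$ as the new triangle containing the tail. The side reversed by this flip contains the head of $\gamma_k$, which lies on no $\gamma_j$ with $j<k$. Thus each $\gamma_k$ still has its default orientation when its turn comes.

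Let $\varphi_k$ be the $\mu$-invariant of $l_kr_kt_q$ at that moment, as in Figure~\ref{fig:step}, and put
\[
A_k=\frac{x_{s_kr_k}\,x_{l_kt_q}}{x_k},\qquad
B_k=\frac{x_{s_kl_k}\,x_{r_kt_q}}{x_k},\qquad
f_k=x_{s_kt_q},\qquad
Z_k=\begin{pmatrix}A_k\\ \sqrt{A_kB_k}\,\varphi_k\\ B_k\end{pmatrix}.
\]
In the flip of $\gamma_k$ we have $(A,B)=(A_k,B_k)$, while $(\sigma,\theta)$ is $(\theta_k,\varphi_k)$ if $\eta_k=1$ and $(\varphi_k,\theta_k)$ if $\eta_k=-1$. So \eqref{eq:ptolemy} says that
\begin{equation}\label{eq:row}
f_k=(1,\ \eta_k\theta_k,\ 1)\,Z_k .
\end{equation}
We have $f_p=x_\gamma$, and $Z_q=W_q(1,\theta_{q+1},1)^{\mathsf T}$ by \eqref{eq:alphabeta}. It remains to prove that $Z_{k-1}=W_{k-1}U_kZ_k$ for $p<k\le q$.

By \eqref{eq:alphabeta},
\[
Z_{k-1}=W_{k-1}\begin{pmatrix}L\\ \sqrt{LR}\,\varphi_{k-1}\\ R\end{pmatrix},
\qquad\text{where}\quad
L=\frac{x_{l_{k-1}t_q}}{x_{l_{k-1}t_{k-1}}},\quad
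R=\frac{x_{r_{k-1}t_q}}{x_{r_{k-1}t_{k-1}}}.
\]
If $\eta_k=1$, then \eqref{eq:table} gives $(L,R)=(A_k,f_k)$, and multiplying \eqref{eq:odd} by $\sqrt{A_k}$ gives
\[
\sqrt{LR}\,\varphi_{k-1}=\theta_kA_k+\sqrt{A_kB_k}\,\varphi_k .
\]
If $\eta_k=-1$, then \eqref{eq:table} gives $(L,R)=(f_k,B_k)$, and multiplying \eqref{eq:odd} by $\sqrt{B_k}$ gives
\[
\sqrt{LR}\,\varphi_{k-1}=\sqrt{A_kB_k}\,\varphi_k+\theta_kB_k .
\]
Together with \eqref{eq:row}, this shows in both cases that $(L,\sqrt{LR}\,\varphi_{k-1},R)^{\mathsf T}=U_kZ_k$.
\end{proof}

\section{The super Caldero--Chapoton formula}\label{sec:main}

\begin{theorem}[{\cite[Theorem 6.6]{CFGS}}]\label{thm:main}
Let $T$ be a triangulation of an $(n+3)$-gon without internal triangles, with its default orientation. For every arc $\gamma\notin T$,
\[
x_\gamma=X^{\ind_{\Ltil}(\Mtil_\gamma)}\sum_{\be\in\mathbb{Z}^n}\chi\bigl(\Gr_{\be}(\Mtil_\gamma)\bigr)\prod_{i=1}^n\sqrt{x_i}^{\,\langle S_i,\oplus_jS_j^{e_j}\rangle_{\Ltil}}\,\mu_{\be}.
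\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:sub}, \ref{lem:even} and~\ref{lem:odd}, the right-hand side equals
\begin{equation}\label{eq:sum}
\sum_{\be\text{ admissible}}\ \prod_{k=p}^q(W_k)_{e_k,e_k}\prod_{\text{runs }[a,b]\text{ of }\be}\eta_a\theta_a\theta_{b+1}.
\end{equation}
Now multiply out \eqref{eq:matrix}. There is one term for each $(e_p,\dots,e_q)\in\{0,1,2\}^{q-p+1}$, which we extend by zeros. In this term, $W_k$ contributes $(W_k)_{e_k,e_k}$ and $U_k$ contributes $(U_k)_{e_{k-1},e_k}$. By \eqref{eq:table}, the matrix $U_k$ is lower triangular when $k\to k-1$ and upper triangular when $k-1\to k$. So the term vanishes unless $\be$ is admissible. If $\be$ is admissible, the contribution of $U_k$ is
\[
\eta_k\theta_k\ \text{ if }e_{k-1}\ne1=e_k,\qquad
\theta_k\ \text{ if }e_{k-1}=1\ne e_k,\qquad
1\ \text{ otherwise}.
\]
The same rule, with $k=p$ and $k=q+1$, gives the contributions of the row and column vectors. Reading from left to right, each run $[a,b]$ thus contributes $\eta_a\theta_a$ followed by $\theta_{b+1}$, and there are no other odd factors. Hence \eqref{eq:matrix} equals \eqref{eq:sum}.
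\end{proof}

\begin{remark}
The super Caldero--Chapoton map of \cite[Definition 6.8]{CFGS} sends $\Mtil_\gamma$ to the right-hand side of the theorem, sends the shifted projective $P_i[1]$ to $x_i$, and is multiplicative on direct sums by definition. Its values on arcs are thus the super lambda lengths, so it satisfies the super Ptolemy relations. The proof also interprets each term of the relation for the last flip. The summands $A_p$, $\eta_p\sqrt{A_pB_p}\,\theta_p\varphi_p$ and $B_p$ are the total contributions of the submodules $N$ with $N_p=0$, $N_p=\epsilon D$ and $N_p=D$ respectively.
\end{remark}

We finish with the smallest case in which a matrix $U_k$ appears.

\begin{example}
Take the pentagon with quiver $1\to2$, and let $\gamma$ cross both arcs. Then $\eta_1=\eta_2=-1$, $(\alpha_1,\beta_1)=(1,x_2)$ and $(\alpha_2,\beta_2)=(x_1,1)$. Proposition~\ref{prop:matrix} gives
\begin{align*}
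x_1x_2\,x_\gamma
&=(1,\ -\sqrt{x_2}\,\theta_1,\ x_2)
\begin{pmatrix}1&-\theta_2&1\\0&1&\theta_2\\0&0&1\end{pmatrix}
\begin{pmatrix}x_1\\ \sqrt{x_1}\,\theta_3\\ 1\end{pmatrix}\\
&=x_1+\sqrt{x_1}\,\theta_3\theta_2+1+\sqrt{x_1x_2}\,\theta_3\theta_1+\sqrt{x_2}\,\theta_2\theta_1+x_2 .
\end{align*}
The six terms come from the matrix entries in positions $(0,0)$, $(0,1)$, $(0,2)$, $(1,1)$, $(1,2)$ and $(2,2)$. These are the dimension vectors of the six submodules of $\Mtil_\gamma$, and the result agrees with \cite[Example 6.11]{CFGS}.
\end{example}

\end{document}
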